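\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tcov}{\tau_{\rm cov}}
\DeclareMathOperator{\var}{Var}


\begin{document}
\title[Linear cover time: a short proof]{A short proof that linear cover time is exponentially unlikely}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Benjamini, Gurel-Gurevich and Morris: on an $n$-vertex graph of bounded degree, $Cn$ steps of simple random walk cover the graph with probability at most $e^{-\alpha n}$.

The maximum principle bounds the Laplace transform of the cover time in terms of the probability that a certain Gaussian vector is positive, and Jensen's inequality bounds that probability.

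The same proof gives the theorem of Dubroff and Kahn that simple graphs need no degree bound. A small refinement shows that, for large $n$, one can take $\alpha$ to be $e^{-C}$ up to a power of $C$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G=(V,E)$ is a connected graph on $n$ vertices, possibly with loops and multiple edges, and $\P_v$, $\E_v$ refer to simple random walk on $G$ from the vertex $v$. For $S\subset V$, write $\tcov(S)$ for the first time by which the walk has visited all of $S$, the visit at time $0$ included. The \emph{cover time} is $\tcov=\tcov(V)$. We give a new proof of the following.

\begin{theorem}\label{mainthm}
Given $D$ and $C>0$, there is $\alpha=\alpha(D,C)>0$ such that
$$\P_v(\tcov\le Cn)\le e^{-\alpha n}$$
whenever $G$ has $n\ge3$ vertices, all of degree at most $D$, and $v\in V$. For simple graphs, $\alpha$ can be chosen to depend on $C$ alone.
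\end{theorem}

The first assertion is the main theorem of Benjamini, Gurel-Gurevich and Morris \cite{BGM}. The second was conjectured there and proved by Dubroff and Kahn \cite{DK}. The condition $n\ge3$ is implicit in both papers: for $n\le2$ the cover time equals $n-1$.

Any proof has to use reversibility, since a walk with a drift covers a cycle in linear time. We use it to turn the walk into a covariance matrix. Let $A$ be the adjacency matrix of $G$ and $\Delta$ the diagonal matrix of the degrees $d_v=\sum_u A_{vu}$, so that the walk has transition matrix $\Delta^{-1}A$. For $0<\eps\le1$ define the symmetric matrix
$$Q=(1+\eps)\Delta-A \, .$$
Since $|f^{T}Af|\le\frac12\sum_{u,v}A_{uv}(f_u^2+f_v^2)=f^T\Delta f$ for all $f\in\mathbb R^V$, we have
\begin{equation}\label{forms}
\eps\Delta\le Q\le 3\Delta
\end{equation}
as quadratic forms. Let $\eta=(\eta_v)_{v\in V}$ be the centered Gaussian vector with covariance matrix $Q^{-1}$, known as the \emph{massive Gaussian free field}. With $x^+=\max(x,0)$, put
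$$\Omega_S=\{\eta_u>0\text{ for all }u\in S\},\qquad \kappa=\min_{u\in V}\E(\eta_u^+) \, .$$
Our main Lemma compares the walk covering $S$ with the field being positive on $S$.

\begin{lemma}\label{mainlem}
For every nonempty $S\subset V$ and every $v\in V$,
$$\kappa\,\E_v\big((1+\eps)^{-\tcov(S)}\big)\le\E(\eta_v\one_{\Omega_S}) \, .$$
\end{lemma}

Theorem \ref{mainthm} follows by Markov's inequality. This costs a factor $e^{C\eps n}$, whereas for any fixed $K$ we will see that $\P(\Omega_V)\le 2e^{-K\eps n}$ once $\eps$ is small enough. Sections \ref{secthm} and \ref{seclem} contain the whole argument, which uses only the Markov property and elementary facts about Gaussian vectors.

Lemma \ref{mainlem} also gives nearly the right exponent. The next bound, proved in Section \ref{secrate}, is not needed for Theorem \ref{mainthm}. We write $\Phi$ for the standard normal distribution function.

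\begin{theorem}\label{ratethm}
Let $C\ge1$ and $\eps=\big(1-\Phi(\sqrt{2C+4}\,)\big)/(C+1)$, which is of order $C^{-3/2}e^{-C}$. For $G$ and $v$ as in Theorem \ref{mainthm},
$$\P_v(\tcov\le Cn)\le13\sqrt{D(C+1)/\eps}\;e^{-\eps n/2} \, .$$
\end{theorem}

Dubroff and Kahn \cite[Question 1.8]{DK} asked for a reasonable value of the exponent. They suggested that for large $C$ the complete graph, whose exponent is roughly $e^{-C}$, may be close to the worst case. Theorem \ref{ratethm} confirms this up to a factor of order $C^{3/2}$. We do not know whether that factor can be removed.

\subsection{Related Works}

The proof in \cite{BGM} applies the Hoeffding--Azuma inequality to a submartingale defined by optimizing over walks that are arbitrary outside a ball. Its key estimate, on the number of visits to the center of the ball, is obtained by an induction on scales. Yehudayoff \cite{Y} removed the degree bound for trees. The proof for all simple graphs \cite{DK} first treats chains with small transition probabilities, and then reduces to them through a case analysis and a partition of the vertices. None of these steps is needed here.

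Feige \cite{Feige} showed that the expected cover time of a simple graph is at least $(1-o(1))n\log n$. Theorem \ref{ratethm} recovers this: taking $D=n$ and $C=\log n-3\log\log n$ shows that $\tcov>n\log n-3n\log\log n$ with probability tending to $1$.

Cover times were tied to the Gaussian free field by Ding, Lee and Peres \cite{DLP} and Ding \cite{Ding}, through isomorphism theorems for local times. The results closest to Lemma \ref{mainlem} are those of Lupu \cite{Lupu} and Zhai \cite{Zhai}. Lupu couples the field with a Poisson ensemble of random walk loops so that its sign is constant along each loop. Zhai's stochastic domination bounds the probability of covering before an inverse local time by the probability that a shifted field is positive. Lemma \ref{mainlem} was suggested by these results and is a counterpart of them for the killed walk. Its proof needs no local times or isomorphism theorem, only the simplest case of the Gaussian integration by parts behind such theorems (see \cite{BFS}).

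Our bound on $\P(\Omega_V)$ splits off white noise and uses the concavity of $\log\Phi$. This is the argument given by Feldheim and Feldheim \cite[Section 3]{FF} for stationary Gaussian processes.

\section{Proof of the main Theorem}\label{secthm}

Let $\Sigma$ be the covariance matrix of the variables $\xi_v=\sqrt{3d_v}\,\eta_v$. Then $\Sigma=3(\Delta^{-1/2}Q\Delta^{-1/2})^{-1}$, so \eqref{forms} gives
\begin{equation}\label{sigma}
I\le\Sigma\le(3/\eps)\,I \, .
\end{equation}
Note also that $\log\Phi$ is concave, because $\Phi(x)/\Phi'(x)=\int_0^\infty e^{xs-s^2/2}\,ds$ increases with $x$.

\begin{lemma}\label{positive}
For every $b>0$ we have $\P(\Omega_V)\le\Phi(b)^n+e^{-\eps b^2n/6}$.
\end{lemma}

\begin{proof}
By \eqref{sigma}, $\xi$ has the law of $Y+Z$, where $Y$ and $Z$ are independent centered Gaussian vectors with covariance matrices $\Sigma-I$ and $I$. Let $\bar Y=\frac1n\sum_vY_v$. Conditioning on $Y$ and applying Jensen's inequality to $\log\Phi$, we get
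$$\P(\Omega_V)=\E\Big(\prod_{v\in V}\Phi(Y_v)\Big)\le\E\big(\Phi(\bar Y)^n\big)\le\Phi(b)^n+\P(\bar Y>b) \, .$$
By \eqref{sigma} again, the centered Gaussian $\bar Y$ has variance at most $3/(\eps n)$. Hence $\P(\bar Y>b)\le e^{-\eps b^2n/6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $b=\sqrt{12(C+2)}$. Since $\Phi(b)<1$, we can choose $\eps=\eps(C)\in(0,1]$ so small that $\Phi(b)\le e^{-\eps b^2/6}$. Lemma \ref{positive} then gives
$$\P(\Omega_V)\le2e^{-2(C+2)\eps n} \, .$$
By \eqref{sigma}, $1/(3D)\le\var(\eta_u)\le1/\eps$ for all $u$. As $\E(\eta_u^+)=\sqrt{\var(\eta_u)/(2\pi)}$, it follows that $\kappa\ge(6\pi D)^{-1/2}$. Markov's inequality and Lemma \ref{mainlem} yield
\begin{equation}\label{markov}
\P_v(\tcov\le Cn)\le e^{C\eps n}\,\E_v\big((1+\eps)^{-\tcov}\big)\le\sqrt{6\pi D}\;e^{C\eps n}\,\E(\eta_v\one_{\Omega_V}) \, .
\end{equation}
By Cauchy--Schwarz, the last expectation is at most $\sqrt{\P(\Omega_V)/\eps}$. Therefore
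\begin{equation}\label{final}
\P_v(\tcov\le Cn)\le\sqrt{12\pi D/\eps}\;e^{-2\eps n} \, ,
\end{equation}
which is at most $e^{-\eps n}$ for all $n\ge n_0=n_0(D,C)$.

If $3\le n<n_0$, then with probability at least $D^{-Cn_0}$ the walk alternates between two vertices up to time $Cn$, and so misses a third. Thus $\alpha=\min(\eps,D^{-Cn_0}/n_0)$ works for all $n\ge3$.

For a simple graph we may replace $D$ by $n$ in \eqref{final}, so that $n_0$ depends only on $C$. When $n<n_0$ we may replace $D$ by $n_0$. Then $\alpha$ depends only on $C$.
\end{proof}

\section{Proof of the main Lemma}\label{seclem}

As functions of $v$, the two sides of the inequality satisfy the same linear equation outside $S$. So it is enough to compare them on $S$, where induction applies.

\begin{proof}[Proof of Lemma \ref{mainlem}]
Write
$$g_S(v)=\kappa\,\E_v\big((1+\eps)^{-\tcov(S)}\big),\qquad h_S(v)=\E(\eta_v\one_{\Omega_S}) \, .$$
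We prove $g_S\le h_S$ by induction on $|S|$.

First let $v\in S$. If $S=\{v\}$, then $g_S(v)=\kappa\le\E(\eta_v^+)=h_S(v)$. Otherwise let $T=S\setminus\{v\}$. A walk started at $v$ has $\tcov(S)=\tcov(T)$, so by the induction hypothesis
$$g_S(v)=g_T(v)\le\E(\eta_v\one_{\Omega_T})\le\E(\eta_v^+\one_{\Omega_T})=h_S(v) \, .$$

Next, we claim that both $f=g_S$ and $f=h_S$ satisfy
\begin{equation}\label{harmonic}
(1+\eps)f(v)=\frac1{d_v}\sum_{u\in V}A_{vu}f(u)\qquad\text{for all }v\notin S \, .
\end{equation}
For $g_S$, condition on the first step of the walk. For $h_S$, observe that
$$\E\big((Q\eta)_v\,\eta_u\big)=(QQ^{-1})_{vu}=0\qquad\text{for }v\notin S,\ u\in S \, .$$
The variables are jointly Gaussian, so $(Q\eta)_v$ is independent of $(\eta_u)_{u\in S}$. It is also centered, and therefore $(Qh_S)(v)=\E\big((Q\eta)_v\one_{\Omega_S}\big)=0$. This is \eqref{harmonic}.

Finally, suppose that $f=h_S-g_S$ has minimum $m<0$. Since $f\ge0$ on $S$, the minimum is attained at some $v\notin S$. There \eqref{harmonic} gives $(1+\eps)m\ge m$, a contradiction.
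\end{proof}

The proof of Theorem \ref{mainthm} is now complete.

\section{Proof of the quantitative bound}\label{secrate}

We sharpen Lemma \ref{positive} by revealing the field one vertex at a time. Products like the one below are also used in \cite{BGM,DK}, along the steps of the walk.

\begin{lemma}\label{sharp}
For every $b>0$ we have $\P(\Omega_V)\le\Phi(b)^n+e^{-(1-2\sqrt\eps)\eps b^2n/2}$.
\end{lemma}

\begin{proof}
Identify $V$ with $\{1,\dots,n\}$, and let $\sigma_k^2$ be the conditional variance of $\eta_k$ given $\eta_1,\dots,\eta_{k-1}$. It is at least the conditional variance given all the other coordinates, so $\sigma_k^2\ge1/Q_{kk}\ge1/((1+\eps)d_k)$. Write
$$\eta_k/\sigma_k=Y_k+Z_k \, ,$$
where $Y_k$ is a linear function of $\eta_1,\dots,\eta_{k-1}$ and $Z_k$ is a standard normal independent of them. Let $\bar Y=\frac1n\sum_kY_k$.

Given $\eta_1,\dots,\eta_{k-1}$, the probability that $\eta_k>0$ is $\Phi(Y_k)$. By successive conditioning, $\one_{\Omega_V}/\prod_k\Phi(Y_k)$ has expectation $1$. Since $\prod_k\Phi(Y_k)\le\Phi(\bar Y)^n$, we obtain
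$$\P(\Omega_V\cap\{\bar Y\le b\})\le\Phi(b)^n \, .$$
The $Z_k$ are independent, so $\var(\sum_kZ_k)=n$, while \eqref{forms} gives
$$\var\Big(\sum_k\frac{\eta_k}{\sigma_k}\Big)\le\sum_k\frac1{\eps d_k\sigma_k^2}\le\frac{(1+\eps)n}{\eps} \, .$$
By the triangle inequality in $L^2$, the centered Gaussian $\bar Y$ has variance at most $(\sqrt{1+\eps}+\sqrt\eps)^2/(\eps n)$. As
$$(\sqrt{1+\eps}+\sqrt\eps)^{-2}=(\sqrt{1+\eps}-\sqrt\eps)^2\ge1-2\sqrt\eps \, ,$$
we get $\P(\bar Y>b)\le e^{-(1-2\sqrt\eps)\eps b^2n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratethm}]
Take $b=\sqrt{2C+4}$, so that $\Phi(b)=1-(C+1)\eps$. From $1-\Phi(b)\le\frac12e^{-b^2/2}$ and $C\ge1$ we get $2\sqrt\eps\le e^{-(C+2)/2}\le1/(C+2)$. Hence $(1-2\sqrt\eps)b^2/2\ge C+1$, and Lemma \ref{sharp} gives
$$\P(\Omega_V)\le2e^{-(C+1)\eps n} \, .$$
Let $p=2C+2$. A standard normal has $L^p$ norm at most $\sqrt p$, so by H\"older's inequality
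$$\E(\eta_v\one_{\Omega_V})\le\sqrt{p/\eps}\;\P(\Omega_V)^{1-1/p}\le2\sqrt{p/\eps}\;e^{-(C+1/2)\eps n} \, .$$
Substitute this in \eqref{markov}, which holds for every $\eps\in(0,1]$, and use $\sqrt{48\pi}<13$.
\end{proof}

\medskip
\noindent{\bf Legend:}
\smallskip

\begin{tabular}{ll}
$\tcov(S)$, $\tcov$ & time needed to visit all of $S$, all of $V$\\
$A$, $\Delta$ & adjacency matrix, diagonal matrix of degrees\\
$Q$ & $(1+\eps)\Delta-A$\\
$\eta$ & centered Gaussian vector with covariance $Q^{-1}$\\
$\Omega_S$ & the event that $\eta$ is positive on $S$\\
$\kappa$ & $\min_u\E(\eta_u^+)$\\
$\Phi$ & standard normal distribution function
\end{tabular}

\end{document}
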